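\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
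\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp distance to local equilibrium]{The sharp distance to local equilibrium for the Kawasaki dynamics of unbounded spins with finite-range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kawasaki dynamics of unbounded spins on the $d$-dimensional discrete torus of side $N$, with a non-convex single-site potential and a quadratic, finite-range interaction. The interaction may be arbitrarily strong if $d=1$ and satisfies a mixing condition if $d\ge2$. We determine the order of the relative entropy between the law of the dynamics and the local Gibbs state prescribed by the hydrodynamic equation. Averaged in time, it is $1$ for $d\le3$, $\log N$ for $d=4$, and $N^{d-4}$ for $d\ge5$. The best earlier bounds, for related models, are $\log N$ for $d=2$ and $N^{d-2}$ for $d\ge3$. For $d\le 3$ the relative entropy converges at every time to an explicit Gaussian entropy, and the law of the entire configuration is contiguous to the local Gibbs state. The proof combines the two-scale approach with optimal transport. Its static input is a uniform logarithmic Sobolev inequality for canonical ensembles with extensively many constraints.
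\end{abstract}

\maketitle

\section*{Introduction}

We study real-valued spins on the discrete torus $\Lambda=(\mathbb Z/N\mathbb Z)^d$. They evolve by the Kawasaki dynamics, a diffusion which conserves the mean spin and is reversible for the canonical ensemble (ce). On the diffusive time scale the spin profile follows a nonlinear heat equation. This equation is derived from the hypothesis of local equilibrium: the law $p_t$ of the configuration should be close to the ce $\nu_t$ in a slowly varying external field. The standard measure of this closeness is the relative entropy
\[
\cE(t)=\Ent(p_t|\nu_t).
\]
The purpose of this article is to find its true size.

The hydrodynamic limit goes back to Fritz~\cite{Fri89} and to Guo, Papanicolaou \& Varadhan~\cite{GPV88}, and for interacting spins to Rezakhanlou~\cite{Rez90}. Yau's relative entropy method~\cite{Yau91} consists in proving $\cE(t)=o(N^d)$. The two-scale approach~\cite{GOVW09} derives the hydrodynamic limit from a uniform logarithmic Sobolev inequality (LSI) for the ce. It also gives $\cE=o(N)$ in dimension one~\cite{Fat13}, and a rate of convergence for the profile~\cite{DMOW18}. With this application in view, Kwon \& Menz~\cite{KM18} proved the uniform LSI for the ce of a chain with strong, finite-range interaction. They proposed to derive the hydrodynamic limit on general lattices from a mixing condition for the grand canonical ensemble (gce). The chain was then treated in~\cite{KMN20}.

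The best quantitative form of Yau's method that we know of is due to Jara \& Menezes~\cite{JM18}. For the weakly asymmetric exclusion process they bound the relative entropy by the quantity $b_N$ in the table below. They deduce Gaussian non-equilibrium fluctuations for $d\le3$, which for unbounded spins in $d=1$ is a theorem of Chang \& Yau~\cite{CY92}. Landim \& Sethuraman~\cite{LS26} treat the fluctuations of gradient exclusion processes for $d\le3$. We show that for unbounded spins the order of $\cE$ is not $b_N$ but $h_N$:
\[
\begin{array}{c|ccccc}
 & d=1 & d=2 & d=3 & d=4 & d\ge5\\ \hline
b_N & 1 & \log N & N & N^2 & N^{d-2}\\
h_N & 1 & 1 & 1 & \log N & N^{d-4}
\end{array}
\]
The upper bound is Theorem~\ref{t_upper}. In the physical dimensions $d\le 3$ the entropy stays bounded, and Theorem~\ref{t_limit} computes its limit. It shows that the $N^d$ spins differ from local equilibrium only through the Gaussian correlations of their macroscopic modes. For $d\ge4$, Theorem~\ref{t_lower} shows that no choice of the external field does better than $h_N$. As far as we know, the results are new for $d\ge2$ already without interaction. For the one-dimensional symmetric exclusion process with reservoirs, a Gaussian entropy correction of order one was computed by a formal expansion in~\cite{DLS07}, and Gaussian corrections to product measures are used in~\cite{BD24}.

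The two orders have a simple explanation. The $k$-th Fourier mode relaxes at rate $|k|^2$, while its equilibrium variance changes at a rate of order one. So its actual variance lags behind by $|k|^{-2}$. The mode then contributes $|k|^{-2}$ to the entropy dissipation, but only $|k|^{-4}$ to the entropy. Yau's method estimates the entropy together with its dissipation, and therefore cannot improve on $b_N\sim\sum|k|^{-2}$. To reach $h_N\sim\sum|k|^{-4}$ we use a Lyapunov functional whose \emph{dissipation} is the relative entropy. This is the Wasserstein distance for the $H^{-1}$ norm. It can be used only for a convex Hamiltonian, so we first integrate out the short wavelengths. The cost of doing so is the entropy dissipation divided by $N^2$, and $N^{-2}b_N\lesssim h_N$.

Several tools are taken from earlier work. The coarse-graining follows~\cite{GOVW09,DMOW18}, and the transport inequalities are those of~\cite{OV00,CE02,AGS08}. The a priori bound of order $b_N$ adapts the main lemma of~\cite{JM18}. For fixed times we use a coupling by change of measure as in~\cite{ATW06}. The static estimates rely on the Helffer--Sj\"ostrand representation~\cite{HS94,Led01} and on the heat flow map of Kim \& Milman~\cite{KiMi12} (see also~\cite{BBD24}).

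The following questions remain open.
\begin{itemize}
\item For $d\ge4$ our bound is sharp on average in time, and loses a factor $\log N$ at a fixed time. Can this factor be removed, and does $\cE(t)/h_N$ converge?
\item Do the results hold for super-quadratic potentials? We use that the Hamiltonian has a bounded Hessian.
\item Is $h_N$ also the right order for lattice gases? Our transport argument needs continuous spins.
\end{itemize}

Section~\ref{s_setting} contains the setting and the main results, and Section~\ref{s_aux} the auxiliary lemmas. In Section~\ref{s_main} we reduce Theorems~\ref{t_upper} and~\ref{t_limit} to three propositions, which are proved in Sections~\ref{s_evi}, \ref{s_restart} and~\ref{s_clt}. The lower bound is proved in Section~\ref{s_lower}, and the static lemmas in Section~\ref{s_static}. The standard tools are stated in the appendix.

\section*{Conventions and Notation}

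\begin{itemize}
\item We write $n=N^d$ and assume that $N$ is large. Constants $0<c,C<\infty$ may depend on $d$, the Hamiltonian, the hydrodynamic profile, the final time $T$ and fixed test functions, but not on $N$. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$.
\item A function $\phi$ on $\T^d=\R^d/\mathbb Z^d$ is identified with the vector $(\phi(i/N))_{i\in\Lambda}$, and also with the corresponding diagonal matrix.
\item $|v|$ and $|v|_\infty$ are the Euclidean and the maximum norm, and $|v|_B^2=v\cdot Bv$. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm. \emph{Lipschitz} refers to Euclidean norms and to a constant independent of $N$, unless stated otherwise.
\item $\Ent(\rho|\pi)=\int\log\frac{d\rho}{d\pi}\,d\rho$, and $W_2$ is the quadratic Wasserstein distance. The measure $\pi$ satisfies LSI$(c)$ if $2c\Ent(\rho|\pi)\le\int|\nabla\log\frac{d\rho}{d\pi}|^2d\rho$ for all $\rho$.
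\item On an affine subspace, $\nabla$ is the tangential gradient. For $\pi\propto e^{-W}dx$ and a vector field $v$ we set $\delta_\pi v=v\cdot\nabla W-\dv v$, so that $\int v\cdot\nabla g\,d\pi=\int g\,\delta_\pi v\,d\pi$.
\end{itemize}

\section{Setting and main results}\label{s_setting}

The Hamiltonian $H:\R^\Lambda\to\R$ is
\[
H(x)=\sum_{i\in\Lambda}\Big(\frac12x_i^2+\psi_b(x_i)+\frac12\sum_{1\le|j|\le R}M_j\,x_ix_{i+j}\Big).
\]
The function $\psi_b$ is smooth, and it is bounded together with all its derivatives. Thus the single-site potential may have arbitrarily deep wells. The range $R$ is fixed, $M_j=M_{-j}$, and $\sum_j|M_j|<1$. This is the translation invariant version of the Hamiltonian of~\cite{KM18}, in any dimension. For $B\subset\Lambda$ let $H_B$ be obtained by setting the spins outside $B$ to zero. For $r\ge0$ and $s\in\R^B$ let
\[
\mu_B^{r,s}(dx)\propto\exp\Big(s\cdot x-\frac r2|x|^2-H_B(x)\Big)dx .
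\]
Boundary values are included, because they only change $s$. Throughout the article we assume the mixing condition
\begin{equation}\label{e_mix}\tag{Mix}
\text{the covariance matrix of $\mu_B^{r,s}$ is at most $C$, uniformly in $N$, $B$, $r$ and $s$.}
\end{equation}

\begin{remark}
The condition~\eqref{e_mix} follows from a uniform LSI for these measures. It holds in every dimension if $H$ is uniformly convex, or if $\sum_j|M_j|<e^{-\operatorname{osc}\psi_b}$ (see~\cite{OR07}). In particular it holds for the Ginzburg--Landau model $M=0$ with any $\psi_b$. For $d=1$ it holds for every interaction as above. Indeed, listing the sites in the order $1,N,2,N-1,\dots$ turns the ring into a chain of range $2R$, and a chain with diagonally dominant, finite-range interaction satisfies a uniform LSI by~\cite[Theorem~1.6]{MN14}.
\end{remark}

The gce with external field $s\in\R^\Lambda$ is $\mu^s=\mu_\Lambda^{0,s}$. For a constant field $\sigma\in\R$ the mean spin of the gce converges to a smooth function $\fm(\sigma)$. The susceptibility $\chi=\fm'$ satisfies $\chi\sim1$ (see Lemma~\ref{l_thermo}). We fix $T<\infty$ and a smooth initial profile. The hydrodynamic equation
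\begin{equation}\label{e_hydro}
\partial_tm=\Delta\sigma,\qquad m=\fm(\sigma)\qquad\text{on }[0,T]\times\T^d
\end{equation}
is uniformly parabolic and has a smooth solution~\cite{LSU68}. We write $m_t=m(t,\cdot)$, $\chi_t=\chi(\sigma(t,\cdot))$ and $\bar m=\int m_0$. The state space is
\[
X_N=\Big\{x\in\R^\Lambda:\ \frac1n\sum_ix_i=\bar m\Big\}.
\]
The ce $\nu^s$ is the gce $\mu^s$ conditioned on $X_N$. It does not change if a constant is added to $s$.

\begin{definition}
Let $\sigma_t\in\R^\Lambda$ be the vector $\sigma(t,\cdot)$ plus the constant for which $\mu^{\sigma_t}$ has expected mean spin $\bar m$. The local Gibbs state is the ce $\nu_t=\nu^{\sigma_t}$.
\end{definition}

Let $(Ax)_i=N^2\sum_{|j-i|=1}(x_i-x_j)$. The eigenvalue of $A$ on the Fourier mode $k\in(-N/2,N/2]^d\cap\mathbb Z^d$ is $a_k\sim|k|^2$. Negative powers of $A$ are defined to vanish on constants. We set
\[
b_N=\tr A^{-1},\qquad h_N=\tr A^{-2}.
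\]
Their orders are listed in the table above. Note that $1+N^{d-4}+N^{-2}b_N\lesssim h_N\lesssim b_N$. The Kawasaki dynamics is the diffusion on $X_N$ given by
\[
dX_t=-A\nabla H(X_t)\,dt+\sqrt{2A}\,dB_t,\qquad X_0\text{ distributed according to }\nu_0 .
\]
We denote its law by $p_t=f_t\nu_t$ and set $\cE(t)=\Ent(p_t|\nu_t)$.

\begin{theorem}[Upper bound]\label{t_upper}
In every dimension,
\[
\int_0^T\cE(t)\,dt\lesssim h_N .
\]
Moreover, $\sup_{t\le T}\cE(t)\lesssim1$ if $d\le3$, and $\sup_{t\le T}\cE(t)\lesssim h_N\log N$ if $d\ge4$.
\end{theorem}

To describe the limit for $d\le3$ we introduce the fluctuation field
\[
\zeta_t(J)=n^{-1/2}J\cdot(x-m_t),\qquad J\in C^\infty(\T^d).
\]
Given $t$ and $J$, let $(J_s)_{s\le t}$ solve the backward equation $\partial_sJ_s+\chi_s^{-1}\Delta J_s=0$ with $J_t=J$. With $\langle J\rangle_t=\int\chi_tJ/\int\chi_t$ we define two quadratic forms on $L^2(\T^d)/\R$:
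\[
\cC_t^0(J)=\int\chi_t\big(J-\langle J\rangle_t\big)^2,\qquad
\cC_t(J)=\cC_0^0(J_0)+2\int_0^t\!\!\int|\nabla J_s|^2\,ds .
\]
Let $\cW_t$ and $\cP_t$ be the laws of the centered Gaussian fields with variances $\cC_t^0$ and $\cC_t$. Let $1+\kappa_j(t)$ be the eigenvalues of $\cC_t$ relative to $\cC^0_t$.

\begin{theorem}[Limit for $d\le3$]\label{t_limit}
Let $d\le3$ and $t\in[0,T]$.
\begin{enumerate}
\item[(i)] The relative entropy converges:
\[
\lim_{N\to\infty}\cE(t)=\cE_\infty(t):=\Ent(\cP_t|\cW_t)=\frac12\sum_j\Big(\kappa_j(t)-\log\big(1+\kappa_j(t)\big)\Big)<\infty .
\]
If $\partial_t\chi_t\not\equiv0$, then $\int_0^T\cE_\infty\,dt>0$.
\item[(ii)] For every $\eps>0$ there is a bounded continuous function $g$ of finitely many Fourier modes of $\zeta_t$ such that the measure $\nu_t^g\propto e^g\nu_t$ satisfies $\limsup_N\Ent(p_t|\nu_t^g)\le\eps$.
\item[(iii)] The measures $p_t$ and $\nu_t$ are mutually contiguous, and $\|p_t-\nu_t\|_{TV}\to\|\cP_t-\cW_t\|_{TV}$.
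\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bound for $d\ge4$]\label{t_lower}
Let $d\ge4$ and $\partial_t\chi_t\not\equiv0$. Then, uniformly over all measurable families of external fields $s_t\in\R^\Lambda$,
\[
\int_0^T\Ent(p_t|\nu^{s_t})\,dt\gtrsim h_N .
\]
\end{theorem}

\begin{remark}
For $M=0$ the condition $\partial_t\chi_t\not\equiv0$ holds unless $\psi_b$ or $m_0$ is constant. Indeed, $\chi$ is analytic, and it is constant only for a Gaussian single-site measure. If it is not constant, then $\partial_t\chi_t\equiv0$ forces $\partial_t\sigma\equiv0$, hence $\Delta\sigma\equiv0$. In the two excluded cases $\cE(t)$ has no such source term.
\end{remark}

\begin{remark}
By Talagrand's inequality, $\int(G-\int G\,d\nu_t)^2dp_t\lesssim1+\cE(t)$ for every Lipschitz function $G$. So the spatial average of any local Lipschitz observable differs from its expectation under $\nu_t$ by $O(\sqrt{h_N/n})$, in $L^2$ over time and probability. This is $N^{-d/2}$ for $d\le3$ and $N^{-2}$ for $d\ge5$. The bound $b_N$ gives only $N^{-1}$ for $d\ge3$.
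\end{remark}

\section{Auxiliary Lemmas}\label{s_aux}

The first three lemmas concern only the gce. They are proved in Section~\ref{s_static}. The first one extends the uniform LSI for the ce to a number of constraints proportional to the volume.

\begin{lemma}\label{l_cond}
There is $\eps_0>0$ with the following property. Let $\Pi$ be an orthogonal projection on $\R^\Lambda$ with $\max_i\Pi_{ii}\le\eps_0$, and let $s\in\R^\Lambda$. Write $\mu^s(\cdot|y)$ for $\mu^s$ conditioned on $\Pi x=y$. Then, uniformly in $\Pi,s,y,y'$:
\begin{enumerate}
\item[(i)] $\mu^s(\cdot|y)$ satisfies LSI$(c)$;
\item[(ii)] the law of $\Pi x$ has a density $e^{-\Psi}$ with $c\le\Hess\Psi\le C$;
\item[(iii)] $W_2(\mu^s(\cdot|y),\mu^s(\cdot|y'))\lesssim|y-y'|$.
\end{enumerate}
\end{lemma}

Let $\Pi_0$ be the projection on constants and $P=1-\Pi_0$. Taking $\Pi=0$ and $\Pi=\Pi_0$ shows that $\mu^s$ and $\nu^s$ satisfy LSI$(c)$. We denote the covariance matrix of $\mu^s$ by $\Sigma^s$.

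\begin{lemma}\label{l_thermo}
\begin{enumerate}
\item[(i)] We have $c\le\Sigma^s\le C$. Let $g_1,\dots,g_k$, $k\ge2$, be Lipschitz functions, where $g_l$ depends only on the spins within distance $R$ of a site $i_l$. Their joint cumulant under $\mu_B^{r,s}$ is at most $C_k\exp(-c_k\operatorname{diam}\{i_1,\dots,i_k\})$ in absolute value.
\item[(ii)] The function $\fm$ exists and is smooth, and $\chi\sim1$. If $s$ and $\phi$ are smooth functions on $\T^d$, then
\[
\Big|\int x\,d\mu^s-\fm(s)\Big|_\infty+\big|\Sigma^s\phi-\chi(s)\phi\big|_\infty\lesssim N^{-2}.
\]
\end{enumerate}
\end{lemma}

It follows that the constant in the definition of $\sigma_t$ is $O(N^{-2})$, so that (ii) also applies to $s=\sigma_t$. By~\eqref{e_hydro},
\begin{equation}\label{e_consistency}
|A\sigma_t+\partial_tm_t|_\infty\lesssim N^{-2}.
\end{equation}

\begin{lemma}\label{l_stein}
For $s,v\in\R^\Lambda$ with $|v|_\infty\lesssim1$ there is a Lipschitz vector field $S:\R^\Lambda\to\R^\Lambda$ with $|S|_\infty\lesssim1$ and
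\[
\delta_{\mu^s}S=v\cdot\Big(x-\int x\,d\mu^s\Big).
\]
It depends continuously on $(s,v)$, and for fixed $N$ all its derivatives are bounded.
\end{lemma}

We now draw the consequences that are needed for the dynamics.

\begin{lemma}\label{l_quadratic}
Assume that $\mu^s$ has expected mean spin $\bar m$, and let $\rho$ be a probability measure on $X_N$. Then $W_2^2(\rho,\mu^s)\lesssim1+\Ent(\rho|\nu^s)$. If $U$ is a vector-valued Lipschitz function with $\int U\,d\mu^s=0$ and $K$ is a matrix, then
\[
\int|KU|^2d\rho\lesssim\|K\|_{HS}^2+\|K\|^2\Ent(\rho|\nu^s).
\]
\end{lemma}

\begin{proof}
Under $\mu^s$ the vector $\Pi_0x$ has variance $O(1)$. So Lemma~\ref{l_cond}(iii) gives $W_2(\nu^s,\mu^s)\lesssim1$, and the first claim follows from Talagrand's inequality for $\nu^s$. The Poincar\'e inequality gives $\int|KU|^2d\mu^s\lesssim\|K\|^2_{HS}$. Passing from $\mu^s$ to $\rho$ changes the $L^2$ norm of $KU$ by at most $C\|K\|W_2(\rho,\mu^s)$.
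\end{proof}

\begin{lemma}\label{l_decomp}
Let $\phi$ be smooth on $[0,T]\times\T^d$, and let $\tilde\phi_t\in\R^\Lambda$ be continuous in $t$ with $|\tilde\phi_t-\phi_t|_\infty\lesssim N^{-2}$. Define
\[
F_t=\tilde\phi_t\cdot(\nabla H-\sigma_t)-\frac{\phi_t}{\chi_t}\cdot\Big(x-\int x\,d\mu^{\sigma_t}\Big).
\]
Then $F_t=\delta_{\nu_t}V_t+\cR_t$ on $X_N$, where $V_t=PV_t$ and
\[
|\cR_t|\lesssim1+\sqrt{h_N}\,|\xi_t|+|\xi_t|^2 .
\]
Here $V_t$ and $\xi_t:\R^\Lambda\to\R^3$ are Lipschitz and have mean zero under $\mu^{\sigma_t}$. For fixed $N$, the field $V_t$ is bounded and $\cR_t$ grows at most linearly.
\end{lemma}

\begin{proof}
We drop the index $t$ and write $\delta=\delta_{\mu^{\sigma_t}}$. Let $S$ be the field of Lemma~\ref{l_stein} for $v=\phi/\chi$, so that $F=\delta(\tilde\phi-S)$. Integration by parts gives $\int S\,d\mu^{\sigma_t}=\Sigma^{\sigma_t}v$. Hence $\tilde\phi-S=U+w$, where $U$ is centered and $w$ is a constant vector. By Lemma~\ref{l_thermo}(ii), $|w|^2\lesssim N^{d-4}\lesssim h_N$. Let $V=PU$. This field is tangent to $X_N$, so $\delta V=\delta_{\nu_t}V$ there. The remainder is
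\[
\cR=\Pi_0U\cdot\Pi_0(\nabla H-\sigma_t)-\tr(\Pi_0\nabla U)+w\cdot(\nabla H-\sigma_t).
\]
The trace is bounded, because $\Pi_0$ has rank one. As components of $\xi$ we take $n^{-1/2}\sum_iU_i$, $n^{-1/2}\sum_i(\nabla H-\sigma_t)_i$ and $|w|^{-1}w\cdot(\nabla H-\sigma_t)$, the last one being zero if $w=0$.
\end{proof}

By Lemma~\ref{l_quadratic} and Gaussian concentration under $\nu_t$, every probability measure $\rho$ on $X_N$ satisfies
\begin{equation}\label{e_VR}
\int|KV_t|^2d\rho\lesssim\|K\|_{HS}^2+\|K\|^2\Ent(\rho|\nu_t),\quad
\int|\cR_t|\,d\rho\lesssim h_N+\Ent(\rho|\nu_t),\quad
\int\cR_t^2\,d\nu_t\lesssim h_N .
\end{equation}

Let us turn to the dynamics. For fixed $N$, the stochastic flow has deterministically bounded derivatives of all positive orders. By reversibility, the density of $p_t$ with respect to $\nu^{s}$, $s=0$, is proportional to $\E_x[e^{\sigma_0\cdot X_t}]$. Therefore all spatial derivatives of $\log f_t$ of positive order are bounded for fixed $N$. This justifies the integrations by parts below. We set
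\[
u_t=\nabla\log f_t,\qquad \cI(t)=\int|u_t|_A^2\,dp_t .
\]
With $\mathcal L_tf=-\delta_{\nu_t}(A\nabla f)$, the Fokker--Planck equation reads
\begin{equation}\label{e_FP}
\partial_tf_t=\mathcal L_tf_t+A\sigma_t\cdot\nabla f_t+\cF_tf_t,\qquad
\cF_t=\delta_{\nu_t}(-A\sigma_t)-\partial_t\log\nu_t .
\end{equation}
Up to an additive constant, $\cF_t$ is the function $F_t$ of Lemma~\ref{l_decomp} for $\phi=\Delta\sigma=\chi_t\partial_t\sigma$ and $\tilde\phi_t=-A\sigma_t$. Since $\cF_t$ has mean zero under $\nu_t$,
\begin{equation}\label{e_F}
\cF_t=\delta_{\nu_t}V_t+\cR_t-\int\cR_t\,d\nu_t .
\end{equation}
Except in Section~\ref{s_clt}, the symbols $V_t$ and $\cR_t$ refer to this decomposition.

\begin{lemma}[A priori bounds]\label{l_apriori}
We have $\cE'(t)+\frac12\cI(t)\lesssim b_N$ on $[0,T]$. Every Lipschitz function $g\ge0$ satisfies
\begin{equation}\label{e_moments}
\|g\|_{L^\ell(p_t)}\le C_\ell\Big(\int g\,d\nu_t+\sqrt{b_N}\Big)\qquad\text{for all }\ell<\infty .
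\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=f\nu_t$ and $\cI(\rho)=\int|\nabla\log f|_A^2d\rho$. By~\eqref{e_F}, Young's inequality and~\eqref{e_VR} with $K=A^{-1/2}$,
\begin{equation}\label{e_production}
\int\cF_t\,d\rho=\int V_t\cdot\nabla\log f\,d\rho+\int\cR_t\,d(\rho-\nu_t)\le\frac12\cI(\rho)+C_0\big(b_N+\Ent(\rho|\nu_t)\big).
\end{equation}
For a smooth function $\Theta$, equation~\eqref{e_FP} gives
\[
\frac d{dt}\int\Theta(f_t)\,d\nu_t=-\int\Theta''(f_t)|\nabla f_t|_A^2\,d\nu_t+\int\big(f_t\Theta'(f_t)-\Theta(f_t)\big)\cF_t\,d\nu_t .
\]
The choice $\Theta(f)=f\log f$ yields $\cE'+\frac12\cI\le C_0(b_N+\cE)$. By Gronwall's lemma $\cE\lesssim b_N$, which proves the first claim.

Next let $q'=-C_0q(q-1)$ and $q(0)=2$, so that $1+c\le q\le2$ on $[0,T]$. Set $\Phi=\log\int f_t^qd\nu_t\ge0$ and $\rho=e^{-\Phi}f_t^q\nu_t$. Then
\[
\Phi'=(q-1)\Big(\int\cF_t\,d\rho-\frac1q\cI(\rho)\Big)+\frac{q'}q\big(\Ent(\rho|\nu_t)+\Phi\big)\le C_0b_N
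\]
by~\eqref{e_production}. H\"older's inequality and concentration under $\nu_t$ give $p_t(g>\int g\,d\nu_t+a)\le e^{Cb_N-ca^2}$ for $a>0$. This implies~\eqref{e_moments}.
\end{proof}

\section{Proof of Theorem~\ref{t_upper} and Theorem~\ref{t_limit}}\label{s_main}

Fix a small $\gamma>0$, independent of $N$. From here until the end of Section~\ref{s_restart}, $\Pi$ denotes the projection on the Fourier modes with $|k|_\infty\le\gamma N$. Its diagonal entries are at most $\eps_0$ if $\gamma$ is small. It commutes with $A$, and $A\gtrsim N^2$ on its kernel.

Let $\bar p_t$ and $\bar\nu_t$ be the images of $p_t$ and $\nu_t$ on $Y_N=\Pi X_N$. By Lemma~\ref{l_cond}(ii),
\[
\bar\nu_t=e^{-\Psi_t}dy,\qquad\Hess\Psi_t\ge c .
\]
We need the marginal score, and the error in the coarse-grained force:
\[
\bar u_t=\nabla\log\frac{d\bar p_t}{d\bar\nu_t},\qquad
e_t(y)=P\Pi\Big(\int\nabla H\,dp_t(\cdot|y)-\int\nabla H\,d\nu_t(\cdot|y)\Big).
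\]
Since $\nabla\Psi_t=P\Pi(\int\nabla H\,d\nu_t(\cdot|y)-\sigma_t)$, differentiating the marginal density of $p_t$ gives
\begin{equation}\label{e_score}
\int\Pi u_t\,dp_t(\cdot|y)=\bar u_t(y)+e_t(y).
\end{equation}
The chain rule for the entropy and the LSI for $\nu_t(\cdot|y)$ yield
\begin{equation}\label{e_micro}
\cE(t)-\Ent(\bar p_t|\bar\nu_t)=\int\Ent\big(p_t(\cdot|y)\,\big|\,\nu_t(\cdot|y)\big)\,d\bar p_t\lesssim\int|(1-\Pi)u_t|^2dp_t\lesssim N^{-2}\cI(t).
\end{equation}
The map $\nabla H$ is Lipschitz. So Talagrand's inequality bounds $|e_t(y)|^2$ by a multiple of the conditional entropy. Together with~\eqref{e_score} and $\|A\|\lesssim N^2$ this gives
\begin{equation}\label{e_error}
\int|e_t|^2d\bar p_t\lesssim N^{-2}\cI(t),\qquad\int|\bar u_t|_A^2\,d\bar p_t\lesssim\cI(t).
\end{equation}

Let $W_A$ be the quadratic Wasserstein distance on $Y_N$ for the norm $|\cdot|_{A^{-1}}$, which is the discrete $H^{-1}$ norm. The first proposition says that the relative entropy is the dissipation of $W_A^2$.

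\begin{proposition}\label{p_evi}
For almost every $t$,
\[
\frac12\frac d{dt}W_A^2(\bar p_t,\bar\nu_t)+\cE(t)\lesssim h_N+N^{-2}\cI(t).
\]
\end{proposition}

The second proposition estimates the entropy at a fixed time. It allows us to restart from any measure that is close to the true one in $W_A$. We set $\cE^*=\sup_{t\le T}\cE(t)$ and $\tau_N=N^{-2}\log N$.

\begin{proposition}\label{p_restart}
Let $0\le t_0<t_1\le T$ and $\tau=t_1-t_0\ge\tau_N$. Let $\rho$ be a probability measure on $Y_N$ with $\beta_0=\Ent(\rho|\bar\nu_{t_0})<\infty$. Then
\[
\cE(t_1)\le\beta_0+C\big(D+\sqrt{D\,\cE^*}\big),\qquad
D=\frac{W_A^2(\bar p_{t_0},\rho)}\tau+\tau\beta_0+\frac{\cE^*}{\log N}+\omega .
\]
Here $\omega=\sqrt\tau+N^{-1}\log N$ if $d\le3$, and $\omega=h_N\log N$ if $d\ge4$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t_upper}]
We integrate Proposition~\ref{p_evi} and use $\bar p_0=\bar\nu_0$. By Lemma~\ref{l_apriori}, $N^{-2}\int_0^T\cI\lesssim N^{-2}b_N\lesssim h_N$. This proves the first claim.

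For $t_1\le\tau_N$, Lemma~\ref{l_apriori} gives $\cE(t_1)\lesssim N^{-2}b_N\log N$, which is small enough. For larger $t_1$ we apply Proposition~\ref{p_restart} with $t_0=0$ and $\rho=\bar\nu_0$. After Young's inequality this gives $\cE^*\lesssim\cE^*/\log N+\omega$, where $\omega$ is evaluated at $\tau=T$. Since $\cE^*$ is finite, the first term on the right can be absorbed.
\end{proof}

The third proposition identifies the macroscopic modes. Let $z^K$ be the vector of the values of $\zeta_t$ on the real orthonormal trigonometric functions with $0<|k|_\infty\le K$. Let $\cP_t^K$ and $\cW_t^K$ be the corresponding marginals of $\cP_t$ and $\cW_t$. Its proof uses Theorem~\ref{t_upper}.

\begin{proposition}\label{p_clt}
Let $d\le3$, and fix $t$ and $K$.
\begin{enumerate}
\item[(i)] The law of $z^K$ under $\nu_t$ converges in $W_2$ to $\cW_t^K$. The relative entropy of $\cP_t^K$ with respect to this law converges to $\Ent(\cP_t^K|\cW_t^K)$.
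\item[(ii)] The law of $z^K$ under $p_t$ converges in $W_2$ to $\cP_t^K$.
\item[(iii)] The function $\cE_\infty$ is finite and continuous, and $\cP_t$ is equivalent to $\cW_t$. If $\partial_t\chi_t\not\equiv0$, then $\cE_\infty\not\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t_limit}]
The case $t=0$ is trivial, so let $t>0$. Relative entropy decreases under projections and is lower semicontinuous. Hence $\liminf_N\cE(t)\ge\Ent(\cP_t^K|\cW_t^K)$, and the right-hand side increases to $\cE_\infty(t)$ as $K\to\infty$.

For the upper bound fix $\tau\in(0,t)$ and $K$, and set $t_0=t-\tau$. For large $N$, the vector $z^K$ is a function of $\Pi x$. Let $\rho$ be the image under $\Pi$ of
\[
\int\nu_{t_0}(\cdot\,|\,z^K=z')\,\cP^K_{t_0}(dz').
\]
By Proposition~\ref{p_clt}(i), $\beta_0\to\Ent(\cP_{t_0}^K|\cW_{t_0}^K)\le\cE_\infty(t_0)$.

We couple $\bar p_{t_0}$ and $\rho$ as follows. First couple $z$, which has the law of $z^K$ under $p_{t_0}$, and $z'$, which has the law $\cP_{t_0}^K$, such that $\E|z-z'|^2\to0$. Then couple $p_{t_0}(\cdot|z)$ with $\nu_{t_0}(\cdot|z)$ by Talagrand's inequality, and the latter with $\nu_{t_0}(\cdot|z')$ by Lemma~\ref{l_cond}(iii). In both steps Lemma~\ref{l_cond} is applied to the projection on the modes $|k|_\infty\le K$. The difference $Z$ of the two configurations has the low modes $z-z'$, and $\E|Z|^2\lesssim\cE^*+\E|z-z'|^2\lesssim1$. On the other modes $A^{-1}\lesssim K^{-2}$. Therefore
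\[
\limsup_NW_A^2(\bar p_{t_0},\rho)\lesssim K^{-2}.
\]
We insert this in Proposition~\ref{p_restart} and let first $N\to\infty$ and then $K\to\infty$. We obtain
\[
\limsup_N\cE(t)\le\cE_\infty(t-\tau)+C\tau^{1/4}.
\]
Letting $\tau\to0$ and using Proposition~\ref{p_clt}(iii) proves (i).

For (ii), let $g$ be a bounded continuous function of $z^K$, and let $\cW_t^g\propto e^g\cW_t$. By (i),
\[
\Ent(p_t|\nu_t^g)=\cE(t)-\int g\,dp_t+\log\int e^gd\nu_t\ \longrightarrow\ \Ent(\cP_t|\cW_t^g).
\]
The limit is less than $\eps$ if $K$ is large and $g$ is a truncation of $\log(d\cP_t^K/d\cW_t^K)$ at a high level.

By Pinsker's inequality, $f_t$ is then within $O(\sqrt\eps)$ of $d\nu_t^g/d\nu_t$ in $L^1(\nu_t)$. Likewise $\varrho=d\cP_t/d\cW_t$ is within $O(\sqrt\eps)$ of $d\cW_t^g/d\cW_t$ in $L^1(\cW_t)$. Hence the law of $f_t$ under $\nu_t$ converges to the law of $\varrho$ under $\cW_t$, together with the first moments. Since $\varrho$ is positive and has mean one, (iii) follows from Le Cam's first lemma.
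\end{proof}

\section{Proof of Proposition~\ref{p_evi}}\label{s_evi}

We compute the velocities of the two marginals. The curve $p_t$ solves the continuity equation with the velocity $-A(u_t+\sigma_t)$. By~\eqref{e_score}, the curve $\bar p_t$ has the velocity
\[
v^p_t=-A(\bar u_t+e_t+\Pi\sigma_t).
\]
The Poincar\'e inequality for $\nu_t$ and~\eqref{e_VR} provide a tangential gradient field $V_t'$ with
\[
\delta_{\nu_t}V'_t=\cR_t-\int\cR_t\,d\nu_t,\qquad\int|V_t'|^2d\nu_t\lesssim h_N .
\]
By~\eqref{e_FP} and~\eqref{e_F}, $\partial_t\log\nu_t=\delta_{\nu_t}(-A\sigma_t-V_t-V'_t)$. So $\bar\nu_t$ has the velocity
\[
v_t^\nu=-A\Pi\sigma_t-\bar V_t-\bar V_t',\qquad\bar V_t(y)=\int\Pi V_t\,d\nu_t(\cdot|y),
\]
where $\bar V'_t$ is defined in the same way as $\bar V_t$. Jensen's inequality and~\eqref{e_VR} with $K=A^{-1}$ give
\begin{equation}\label{e_forcing}
\int|A^{-1}(\bar V_t+\bar V'_t)|^2d\bar\nu_t\lesssim h_N .
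\end{equation}

Let $(Y,Y')$ be an optimal coupling of $\bar p_t$ and $\bar\nu_t$ for $W_A$, and let $Z=Y-Y'$. By Theorem~\ref{a_derivative},
\begin{align*}
\frac12\frac d{dt}W_A^2(\bar p_t,\bar\nu_t)&=\E\big[Z\cdot A^{-1}\big(v^p_t(Y)-v_t^\nu(Y')\big)\big]\\
&=-\E[Z\cdot\bar u_t(Y)]-\E[Z\cdot e_t(Y)]+\E\big[Z\cdot A^{-1}(\bar V_t+\bar V'_t)(Y')\big].
\end{align*}
Because $\Psi_t$ is uniformly convex, Theorem~\ref{a_tangent} gives
\[
\E[Z\cdot\bar u_t(Y)]\ge\Ent(\bar p_t|\bar\nu_t)+\frac c2\E|Z|^2 .
\]
By Young's inequality, \eqref{e_error} and~\eqref{e_forcing}, the other two terms are at most $\frac c2\E|Z|^2+C(N^{-2}\cI(t)+h_N)$. Adding~\eqref{e_micro} completes the proof.\qed

\section{Proof of Proposition~\ref{p_restart}}\label{s_restart}

We steer a process that follows $\bar\nu_t$ towards a process with the marginals $\bar p_t$. The strength of the control is
\[
\lambda(t)=\frac2{t_1+\tau_N-t},\qquad\lambda'=\frac{\lambda^2}2 .
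\]

\medskip\noindent\emph{Step 1: the coupling.}
Let $(Y_{t_0},Y'_{t_0})$ be an optimal coupling of $\bar p_{t_0}$ and $\rho$. With $Z=Y-Y'$ and a common Brownian motion, solve
\begin{align*}
dY&=-A\big(\nabla\Psi_t(Y)+\Pi\sigma_t+e_t(Y)\big)dt+\sqrt{2A}\,\Pi\,dB,\\
dY'&=-A\big(\nabla\Psi_t(Y')+\Pi\sigma_t\big)dt-\bar V_t(Y')\,dt+\lambda Z\,dt+\sqrt{2A}\,\Pi\,dB .
\end{align*}
For fixed $N$ the coefficients have bounded derivatives. Indeed, $p_t(\cdot|y)$ and $\nu_t(\cdot|y)$ are Gaussian measures with a fixed covariance, multiplied by densities whose logarithms have bounded derivatives. So their centered moments are bounded uniformly in $y$. The curve $\bar p_t$ solves the Fokker--Planck equation of $Y$, and hence it is the law of $Y_t$. Let $\rho_t$ be the law of $Y'_t$, and set
\[
\alpha(t)=\lambda(t)\,\E|Z_t|^2_{A^{-1}},\qquad\beta(t)=\Ent(\rho_t|\bar\nu_t).
\]
The measure $\nu_t(dx|y)\rho_t(dy)$ has relative entropy $\beta(t)$ with respect to $\nu_t$. We will apply~\eqref{e_VR} to this measure.

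\medskip\noindent\emph{Step 2: the entropy of $\rho_t$.}
Let $Y^0$ solve the equation for $Y'$ without the term $\lambda Z$, starting from $\bar\nu_{t_0}$, and let $\mathcal G_t$ be its generator. Let $\bar\cR_t(y)=\int\cR_t\,d\nu_t(\cdot|y)-\int\cR_t\,d\nu_t$. The computation of $v_t^\nu$ in Section~\ref{s_evi} shows that $\partial_t\bar\nu_t=\mathcal G_t^*\bar\nu_t-\bar\cR_t\bar\nu_t$. The function $\bar\cR_t$ grows at most linearly. So for bounded $g$ the Feynman--Kac formula gives
\[
\E\exp\Big(g(Y^0_t)-\int_{t_0}^t\bar\cR_s(Y^0_s)\,ds\Big)=\int e^g\,d\bar\nu_t .
\]
We apply the entropy inequality on path space together with Theorem~\ref{a_girsanov}, and take the supremum over $g$. This yields
\[
\beta(t)\le\beta_0+\int_{t_0}^t\Big(\frac14\lambda\alpha+\E\bar\cR_s(Y'_s)\Big)ds .
\]
In particular $\beta$ is bounded for fixed $N$. By~\eqref{e_VR},
\begin{equation}\label{e_beta}
\beta(t)\le\beta_0+\int_{t_0}^t\Big(\frac14\lambda\alpha+C(h_N+\beta)\Big)ds .
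\end{equation}

\medskip\noindent\emph{Step 3: the distance.}
By the convexity of $\Psi_t$,
\[
\frac d{dt}|Z|_{A^{-1}}^2\le-2c|Z|^2-2\lambda|Z|^2_{A^{-1}}-2Z\cdot e_t(Y)+2Z\cdot A^{-1}\bar V_t(Y').
\]
We use the two Young inequalities
\[
2|Z\cdot e|\le c|Z|^2+c^{-1}|e|^2,\qquad
2Z\cdot A^{-1}\bar V\le c|Z|^2+\lambda|Z|^2_{A^{-1}}+\bar V\cdot(cA^2+\lambda A)^{-1}\bar V .
\]
The matrix $\lambda(cA^2+\lambda A)^{-1}$ has a bounded norm, and its trace is at most a multiple of
\[
s(\lambda)=\sum_{k\ne0}\frac\lambda{a_k(a_k+\lambda)} .
\]
Using~\eqref{e_VR}, \eqref{e_error} and $\lambda'=\lambda^2/2$, we arrive at
\begin{equation}\label{e_alpha}
\alpha'+\frac12\lambda\alpha\lesssim\lambda N^{-2}\cI+s(\lambda)+\beta .
\end{equation}

We estimate the time integrals of the first two terms. If $d\le3$, then $s(\lambda)\lesssim\sqrt\lambda$. In general $s(\lambda)\le\lambda h_N$, and $\int\lambda\,dt\lesssim\log N$. Hence $\int_{t_0}^{t_1}(s(\lambda)+h_N)\,dt\lesssim\omega$. Next we multiply the first inequality of Lemma~\ref{l_apriori} by $\lambda$ and integrate by parts:
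\[
\frac12N^{-2}\int_{t_0}^{t_1}\lambda\cI\,dt\le N^{-2}\big(\lambda(t_1)\cE^*+Cb_N\log N\big)\lesssim\frac{\cE^*}{\log N}+\omega .
\]
Also $\alpha(t_0)\le2W_A^2(\bar p_{t_0},\rho)/\tau$. Therefore~\eqref{e_alpha} and~\eqref{e_beta} give
\[
\alpha(t)+\int_{t_0}^t\lambda\alpha\lesssim D+\int_{t_0}^t\beta,\qquad
\beta(t)\le\beta_0+CD+C\int_{t_0}^t\beta .
\]
Gronwall's lemma shows $\beta\lesssim\beta_0+D$, hence $\int\beta\lesssim D$. Inserting this again, we get
\begin{equation}\label{e_alphabeta}
\alpha(t)\lesssim D,\qquad\beta(t)\le\beta_0+CD\qquad\text{for }t\in[t_0,t_1].
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
By Lemma~\ref{l_apriori} there is $t\in[t_1-\tau_N,t_1]$ with
\[
\tau_N\cI(t)\lesssim\cE^*+\tau_Nb_N\lesssim\cE^*+D .
\]
At this time $\lambda\ge1/\tau_N$, so that $W_A^2(\bar p_t,\rho_t)\le\tau_N\alpha(t)$. Theorem~\ref{a_tangent}, \eqref{e_error} and~\eqref{e_alphabeta} yield
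\[
\Ent(\bar p_t|\bar\nu_t)\le\beta(t)+C\,W_A(\bar p_t,\rho_t)\sqrt{\cI(t)}\le\beta_0+C\big(D+\sqrt{D\,\cE^*}\big).
\]
By~\eqref{e_micro}, $\cE(t)$ exceeds the left-hand side by at most $C\tau_N\cI(t)/\log N\lesssim D$. Finally, Lemma~\ref{l_apriori} gives $\cE(t_1)\le\cE(t)+C\tau_Nb_N\le\cE(t)+CD$.\qed

\section{Proof of Proposition~\ref{p_clt}}\label{s_clt}

\noindent\emph{Proof of (i).}
By Lemma~\ref{l_thermo}, under the gce $\mu^{\sigma_t}$ the variable $\zeta_t(J)$ has mean $O(N^{d/2-2})$. Its variance converges to $\int\chi_tJ^2$, and its higher cumulants tend to zero. So the vector $z=(\zeta_t(1),z^K)$ is asymptotically Gaussian.

By Lemma~\ref{l_cond}(ii) its density is $e^{-\Psi}$ with $c\le\Hess\Psi\le C$. Since the mean is bounded, $c|z|^2-C\le\Psi\le C(1+|z|^2)$, and the functions $\Psi$ are precompact for locally uniform convergence. They therefore converge to the Gaussian potential. On $X_N$ the coordinate $\zeta_t(1)$ is a constant which tends to zero. Hence the potential of $z^K$ under $\nu_t$ converges to that of $\cW_t^K$, with bounds of the same form. This proves (i).

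Approximating $J$ by trigonometric polynomials and using Lemma~\ref{l_quadratic}, we also see the following. For every smooth $J$, the law of $\zeta_t(J)$ under $\nu_t$ converges in $W_2$ to the centered Gaussian with variance $\cC^0_t(J)$.

\medskip\noindent\emph{Proof of (ii).}
Let $J_s$ solve the backward equation, and let $G_s=\zeta_s(J_s)(X_s)$. By It\^o's formula, $G_s$ has the quadratic variation $2n^{-1}|J_s|_A^2\,ds$ and the drift
\[
n^{-1/2}\Big(-AJ_s\cdot(\nabla H-\sigma_s)+\partial_sJ_s\cdot(X_s-m_s)-J_s\cdot(A\sigma_s+\partial_sm_s)\Big).
\]
We apply Lemma~\ref{l_decomp} with $\phi=\Delta J_s$ and $\tilde\phi=-AJ_s$. By~\eqref{e_consistency} and Lemma~\ref{l_thermo}(ii), the drift equals $n^{-1/2}(\delta_{\nu_s}V_s+\cR_s+O(N^{d-2}))$. Let $\varphi(z)=e^{iz}$ or $\varphi(z)=z^2$. An integration by parts gives
\begin{multline*}
\frac d{ds}\E\varphi(G_s)=n^{-1}|J_s|_A^2\,\E\varphi''(G_s)\\
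+n^{-1/2}\,\E\Big[\varphi'(G_s)\big(V_s\cdot u_s+\cR_s+O(N^{d-2})\big)+\varphi''(G_s)\,n^{-1/2}V_s\cdot J_s\Big].
\end{multline*}
By Theorem~\ref{t_upper} and Lemma~\ref{l_quadratic}, $G_s$ and $n^{-1/2}V_s\cdot J_s$ are bounded in $L^2$. By~\eqref{e_moments}, the variables $G_s$, $|V_s|_{A^{-1}}$ and $|\cR_s|^{1/2}$ are $O(\sqrt{b_N})$ in every $L^\ell$. Interpolation shows that $\|G_s\|_{L^{\ell}}\lesssim N^{1/4}$ for some $\ell>2$. By H\"older's inequality, the second line is therefore at most a multiple of
\[
N^{-d/2}N^{1/4}\big(\sqrt{b_N\,\cI(s)}+b_N\big).
\]
Its time integral is $O(N^{1/4-d/2}b_N)$, which tends to zero for $d\le3$. Moreover $n^{-1}|J_s|_A^2\to\int|\nabla J_s|^2$. Using (i) at time zero, we obtain $\E e^{iG_t}\to e^{-\cC_t(J)/2}$ and $\E G_t^2\to\cC_t(J)$. Since $J$ is arbitrary, (ii) follows.

\medskip\noindent\emph{Proof of (iii).}
Let $\hat J_s=J_s-\langle J_s\rangle_s$. The backward equation gives
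\[
\frac d{ds}\cC_s^0(J_s)=\int\partial_s\chi_s\,\hat J_s^2+2\int|\nabla J_s|^2 .
\]
Therefore
\begin{equation}\label{e_excess}
\cC_t(J)-\cC_t^0(J)=-\int_0^t\!\!\int\partial_s\chi_s\,\hat J_s^2\,ds .
\end{equation}
The function $q_s=\chi_s\hat J_s$ has mean zero. It solves $\partial_sq_s=-\Delta J_s+\epsilon_s$ with $\|\epsilon_s\|_{L^2}\lesssim\|\hat J_s\|_{L^2}$. Hence
\[
\frac d{ds}\|q_s\|_{H^{-1}}^2\ge c\|\hat J_s\|_{L^2}^2-C\|q_s\|^2_{H^{-1}} .
\]
By Gronwall's lemma, $|\cC_t(J)-\cC_t^0(J)|\lesssim\|q_t\|_{H^{-1}}^2\lesssim\|J\|_{H^{-1}}^2$.

So the form~\eqref{e_excess} is compact, uniformly in $t$. By the min-max principle its $j$-th positive and $j$-th negative eigenvalues are $O(j^{-2/d})$. This is square summable for $d\le3$. The form is continuous in $t$ for each smooth $J$, and hence in the operator norm. So the eigenvalues are continuous in $t$. They satisfy $1+\kappa_j(t)>0$, because $\cC_t$ is positive on non-constant functions. By compactness of $[0,T]$, the numbers $1+\kappa_j(t)$ are bounded away from zero.

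Diagonalizing the two Gaussian measures simultaneously gives their equivalence and the series for $\cE_\infty$. The series converges uniformly in $t$, so $\cE_\infty$ is continuous.

If $\cE_\infty\equiv0$, then~\eqref{e_excess} vanishes for all $t$ and $J$. Differentiating along a backward solution gives $\int\partial_t\chi_t\,\hat J^2=0$ for all $J$. Localized and rapidly oscillating functions $J$ then show that $\partial_t\chi_t\equiv0$.\qed

\section{Proof of Theorem~\ref{t_lower}}\label{s_lower}

The idea is to test the dynamics with a quadratic observable which detects the lag of the variances. We may assume that $\mu^{s_t}$ has expected mean spin $\bar m$. Let
\[
w=W_2(p_t,\mu^{s_t}),\qquad D=w+W_2(p_t,\mu^{\sigma_t})+\sqrt{h_N}.
\]
By Lemma~\ref{l_quadratic}, and since $h_N\to\infty$, it suffices to prove $\int_0^Tw^2dt\gtrsim h_N$. We may assume $\int_0^Tw^2dt\le h_N$. Then Theorem~\ref{t_upper} gives $\int_0^TD^2dt\lesssim h_N$. Comparing the means of the three measures and using $\Sigma^s\ge c$, we get
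\begin{equation}\label{e_fields}
\Big|\int x\,d\mu^{s_t}-m_t\Big|+|s_t-\sigma_t|\lesssim D .
\end{equation}

\medskip\noindent\emph{Step 1: the observable.}
Choose $\eta\in C_c^\infty((0,T)\times\T^d)$ with $\iint\partial_t\eta\,\chi_t=1$. For a small $\eps$ and a large $K$, let $\Pi_1$ be the projection on the modes $K<|k|<\eps N$. Set $G=A^{-1}\Pi_1$ and $h=\tr G^2$. For large $N$ we have $c_\eps h_N\le h\le h_N$, where $c_\eps>0$ does not depend on $K$. Let $v=G(x-m_t)$. It\^o's formula for $v\cdot\eta v$ gives
\begin{equation}\label{e_Qzero}
\int_0^T\!\!\int Q_t\,dp_t\,dt=0,\qquad
Q_t=v\cdot\partial_t\eta\,v-2v\cdot\eta\big(\Pi_1(\nabla H-\sigma_t)+\epsilon_t\big)+2\tr(\eta G).
\end{equation}
Here $\epsilon_t=G(A\sigma_t+\partial_tm_t)$, so $|\epsilon_t|\lesssim\sqrt{h_N}$ by~\eqref{e_consistency}.

\medskip\noindent\emph{Step 2: its expectation under the gce.}
Under $\mu^{s_t}$ the vector $\nabla H$ has mean $s_t$, and its covariance with $x$ is the identity. This covariance cancels the last term of $Q_t$. By~\eqref{e_fields} the mean of $v$ has length $O(K^{-2}D)$. Hence, with $B=G\,\partial_t\eta\,G$,
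\[
\int Q_t\,d\mu^{s_t}=\sum_{i,j}B_{ij}\Sigma^{s_t}_{ij}+O(K^{-2}D^2).
\]
Each column of $G$ has squared length $h/n$ and contains only modes with $|k|<\eps N$. Therefore $|B_{ij}|\lesssim h/n$ and $|B_{ij}-B_{ii}|\lesssim\eps|i-j|h/n$. The decay of the third cumulants gives $\sum_{i,j}|\Sigma^{s_t}_{ij}-\Sigma_{ij}^{\sigma_t}|\lesssim\sqrt n\,D$. With Lemma~\ref{l_thermo} we obtain
\[
\sum_{i,j}B_{ij}\Sigma_{ij}^{s_t}=\sum_{i,j}G_{ij}^2\,\partial_t\eta(t,j/N)\,\chi_t(i/N)+O\big(h(\eps+N^{-2}+n^{-1/2}D)\big).
\]
The probability kernel $nG_{ij}^2/h$ is an approximate identity on $\T^d$. Indeed, if $\hat G$ is the symbol of $G$, then the $l$-th Fourier coefficient of the kernel is
\[
1-\frac1{2h}\sum_k\big(\hat G(k)-\hat G(k+l)\big)^2 .
\]
For fixed $l$, $K$ and $\eps$ the sum is $O(1+N^{d-5}+\sum_{k\neq0}|k|^{-6})=o(h_N)$. Altogether, choosing first $\eps$ small and then $K$ large, we have for large $N$
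\begin{equation}\label{e_Qgce}
\int_0^T\!\!\int Q_t\,d\mu^{s_t}\,dt\ge h\big(1-C\eps-o(1)\big)-CK^{-2}h_N\ge\frac h2 .
\end{equation}

\medskip\noindent\emph{Step 3: comparison.}
We have $|\nabla Q_t|\lesssim\Gamma:=|v|+|G\eta\Pi_1(\nabla H-\sigma_t)|+|\epsilon_t|$. The function $\Gamma$ is Lipschitz. The Poincar\'e inequality and~\eqref{e_fields} give $\int\Gamma^2d\mu^{s_t}\lesssim D^2$. Using an optimal coupling of $p_t$ and $\mu^{s_t}$, we find
\[
\Big|\int Q_t\,dp_t-\int Q_t\,d\mu^{s_t}\Big|\lesssim(D+w)\,w\lesssim Dw .
\]
Together with~\eqref{e_Qzero} and~\eqref{e_Qgce}, this yields
\[
h_N\lesssim\int_0^TDw\,dt\lesssim\sqrt{h_N}\Big(\int_0^Tw^2dt\Big)^{1/2},
\]
which is the claim.\qed

\section{Proof of the static lemmas}\label{s_static}

For $\pi\propto e^{-W}dx$ and a vector field $v$ let
\[
\cQ_\pi(v)=\int\big(\|\nabla v\|_{HS}^2+v\cdot\Hess W\,v\big)\,d\pi=\int\big((\delta_\pi v)^2+|dv|^2\big)\,d\pi ,
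\]
where $|dv|^2=\sum_{i<j}(\partial_iv_j-\partial_jv_i)^2$. The second expression follows by integration by parts. We need $\cQ_\pi$ to be positive on all vector fields, not only on gradients. In this section $t$ is an auxiliary parameter.

\begin{lemma}\label{l_heat}
Let $W$ be a smooth function on a Euclidean space with $\|\Hess W\|\le C_0$. Assume that for all $r\ge0$ and all $s$, the measure proportional to $\exp(s\cdot x-\frac r2|x|^2-W)$ has covariance at most $C_0$. Then $\pi\propto e^{-W}$ satisfies LSI$(c)$ and $\cQ_\pi(v)\ge c\int|v|^2d\pi$, where $c>0$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We may assume $C_0\ge1$. Let $\pi_t=e^{-\Psi_t}dy$ be the law of $X+\sqrt t\,\Xi$, where $X$ has the law $\pi$ and $\Xi$ is an independent standard Gaussian. Then
\[
\Hess\Psi_t(y)=t^{-1}-t^{-2}\Sigma_{t,y},
\]
where $\Sigma_{t,y}$ is the covariance for $r=1/t$ and $s=y/t$. For $t\le1/(2C_0)$ the Cram\'er--Rao and Brascamp--Lieb inequalities give $(t^{-1}+C_0)^{-1}\le\Sigma_{t,y}\le(t^{-1}-C_0)^{-1}$. For larger $t$ we use $0\le\Sigma_{t,y}\le C_0$. So $\Hess\Psi_t$ is bounded uniformly in $t$ and $y$. At $t_*=2C_0$ it is at least $1/(4C_0)$.

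The flow $T_t$ of $\dot y=\frac12\nabla\Psi_t(y)$ maps $\pi$ to $\pi_t$. Thus $T_{t_*}$ is a bi-Lipschitz map from $\pi$ to a uniformly log-concave measure, with constants that depend only on $C_0$. This gives the LSI.

Decompose $v=\nabla\varphi+v'$ orthogonally, so that $v'$ is divergence free and $dv'=dv$. For the measure $\pi_{t_*}$, convexity gives $\|v'\|_{L^2}^2\lesssim\cQ_{\pi_{t_*}}(v')=\|dv\|_{L^2}^2$. In other words, the $L^2$ distance of a one-form $v$ from the exact forms is at most $C\|dv\|_{L^2}$. This property carries over to $\pi$. Indeed, the pull-back by $T_{t_*}$ commutes with $d$, and it changes the norms of one-forms and two-forms by bounded factors. For the gradient part, the Poincar\'e inequality for $\pi$ gives
\[
\|\nabla\varphi\|^2_{L^2}=\int\varphi\,\delta_\pi v\,d\pi\lesssim\|\nabla\varphi\|_{L^2}\|\delta_\pi v\|_{L^2}.
\]
Adding the two estimates completes the proof.
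\end{proof}

Let $r_0=|\psi_b''|_\infty$. For $r\le r_0$, the lemma applies to $\mu_B^{r,s}$ by~\eqref{e_mix}. For $r>r_0$ the potential is uniformly convex. So both conclusions hold uniformly for all the measures $\mu_B^{r,s}$.

\subsection{Proof of Lemma~\ref{l_cond}}

Let $H_r=H+\frac r2|x|^2$, and let $\E$ be the expectation under $\mu_\Lambda^{r,s}$ conditioned on $\Pi x=y$. We claim that every function $v$ on this fiber with values in $\R^\Lambda$ satisfies
\begin{equation}\label{e_witten}
\E\big[\|\nabla v\|_{HS}^2+v\cdot\Hess H_r\,v\big]\ge c\,\E|v|^2 .
\end{equation}
Here $\Hess H_r$ is the full Hessian, whereas $\nabla$ is the gradient along the fiber. For $r>r_0$ the claim follows from convexity, so let $r\le r_0$.

\medskip\noindent\emph{Step 1: one cube.}
Let $B$ be a cube of side $L$, and let $\eps^2=L^d\eps_0$ be small. For $z\in\R^B$ we have $|\Pi z|\le\eps|z|$. So the subspace $(1-\Pi)\R^B$ of $\ker\Pi$ is a graph $\{(z,Kz):z\in\R^B\}$ with $\|K\|\le2\eps$. We disintegrate the conditional measure along the translates of this subspace, and use the spins $z$ in $B$ as coordinates. The resulting measures have potentials
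\[
W(z)=H_B(z)+\frac r2|z|^2+W_1(z),\qquad\|\Hess W_1\|\lesssim\eps .
\]

We check the assumption of Lemma~\ref{l_heat}. Add to $W$ a term $\frac{r'}2|z|^2-s'\cdot z$. Let $z_*$ minimize the sum of all terms other than $\sum_{i\in B}\psi_b(z_i)$, which is a uniformly convex function. After subtracting the tangent of $W_1$ at $z_*$, the measure becomes some $\mu_B^{r+r',s''}$ multiplied by $\exp(O(\eps|z-z_*|^2))$. This measure $\mu_B^{r+r',s''}$ has a density between $e^{-CL^d}$ and $e^{CL^d}$ with respect to a Gaussian centered at $z_*$ with covariance at most $C$. So the extra factor changes the covariance by at most $C_L\eps$.

If $\eps$ is small depending on $L$, then Lemma~\ref{l_heat} applies with a constant $c_1$ that does not depend on $L$. Let $\omega$ be a function supported in $B$. We apply the lemma to the field $\omega v$ and integrate over the translates:
\begin{equation}\label{e_cube}
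\E\Big[(1+4\eps^2)\sum_i\omega(i)^2|\nabla v_i|^2+\omega v\cdot\Hess H_r\,\omega v\Big]\ge(c_1-C\eps)\,\E|\omega v|^2 .
\end{equation}

\medskip\noindent\emph{Step 2: summation.}
Choose $\omega$ with $\sum_i\omega(i)^2=1$ and $\sum_i(\omega(i+j)-\omega(i))^2\lesssim L^{-2}$ for $|j|\le R$. Its translates $\omega_a$ satisfy $\sum_a\omega_a(i)\omega_a(j)=1-O(L^{-2})$ for $|i-j|\le R$. Summing~\eqref{e_cube} over $a$ and dividing by $1+4\eps^2$ gives~\eqref{e_witten} with the constant $c_1-C\eps-CL^{-2}$. We choose first $L$ large and then $\eps_0$ small.

\medskip\noindent\emph{Step 3: conclusion.}
For gradients along the fiber, \eqref{e_witten} is the Bochner form of the Poincar\'e inequality. Hence the conditional measures have bounded covariance for all $r$ and $s$. Now (i) follows from Lemma~\ref{l_heat}, applied on the fiber.

For (ii) take $r=0$ and $\theta$ in the range of $\Pi$. With $g=\theta\cdot\nabla H$ we have
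\[
\theta\cdot\Hess\Psi\,\theta=\E[\theta\cdot\Hess H\,\theta]-\var(g).
\]
This gives the upper bound. Let $v$ be the gradient field on the fiber whose divergence with respect to the conditional measure is $g-\E g$. Then
\[
\var(g)=\E[v\cdot\Hess H\,\theta]=\E\big[\|\nabla v\|_{HS}^2+v\cdot\Hess H\,v\big].
\]
So $\theta\cdot\Hess\Psi\,\theta$ equals the left-hand side of~\eqref{e_witten} for the field $\theta-v$. It is therefore at least $c\,\E|\theta-v|^2\ge c|\theta|^2$, because $v$ is orthogonal to $\theta$.

For (iii), translate $\mu^s(\cdot|y')$ by $y-y'$. Since $\nabla H$ is Lipschitz, its Fisher information relative to $\mu^s(\cdot|y)$ is $O(|y-y'|^2)$. The claim follows from (i) and Talagrand's inequality.\qed

\subsection{Proof of Lemma~\ref{l_thermo}}

The bounds on $\Sigma^s$ are~\eqref{e_mix} and the Cram\'er--Rao inequality. Let $\pi=\mu_B^{r,s}$, and let $\mathcal A\ge c$ be the operator of the form $\cQ_\pi$. The Helffer--Sj\"ostrand formula~\cite{HS94} reads
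\[
\cov_\pi(f,g)=\int\nabla f\cdot\mathcal A^{-1}\nabla g\,d\pi .
\]
Let $I$ and $I'$ be the sets of sites on which $f$ and $g$ depend. Conjugation with the weights $e^{\eps\operatorname{dist}(i,I')}$ affects only the off-diagonal part of $\Hess H$, and changes $\mathcal A$ by $O(\eps)$ in norm. For small $\eps$ this gives
\[
|\cov_\pi(f,g)|\lesssim e^{-\eps\operatorname{dist}(I,I')}\|\nabla f\|_{L^2(\pi)}\|\nabla g\|_{L^2(\pi)} .
\]
To bound a cumulant, we center the functions $g_l$. Their moments are then bounded by the LSI. We split the sites $i_l$ into two groups at a distance of at least $\operatorname{diam}/k$. The cumulant would vanish if the two groups were independent. So it is a sum of terms each of which contains a covariance between products over the two groups. This proves (i).

Let $\fm_N(\sigma)$ be the mean spin for the constant field $\sigma$. By (i) all its derivatives are bounded uniformly in $N$, and $\fm'_N\sim1$. Consider the conditional expectation of $x_0$ given the spins outside a cube of side $\lfloor N/2\rfloor$ centered at the origin. It is the same function on every torus of side $N'\ge N$, and its gradient is $O(e^{-cN})$. The spins have second moments $O(1+\sigma^2)$, because $\int\nabla H\,d\mu^s=s$. Hence $|\fm_N-\fm_{N'}|\lesssim(1+|\sigma|)e^{-cN}$. By interpolation, all derivatives of $\fm_N$ converge locally uniformly at an exponential rate.

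For a smooth field $s$, we expand $\int x_i\,d\mu^s$ around the constant field $s_i$. The first order term is $\sum_j\cov(x_i,x_j)(s_j-s_i)$. It is $O(N^{-2})$, because for a constant field the covariance is even in $j-i$ and decays exponentially. The remainder is a sum of third cumulants times $(s_j-s_i)(s_l-s_i)$, so it is also $O(N^{-2})$. This proves the first estimate in (ii). For the second one, write the same expansion for $s+\eps\phi$ and differentiate it at $\eps=0$. The derivatives of both error terms are $O(N^{-2})$ for the same reasons, now with cumulants of order at most four.\qed

\subsection{Proof of Lemma~\ref{l_stein}}

Let $\pi=\mu^s$, and let $\pi_t$, $\Psi_t$, $T_t$ be as in the proof of Lemma~\ref{l_heat}. Set $F_t(y)=\E[v\cdot X\,|\,X+\sqrt t\,\Xi=y]$. For a symmetric tensor, let $\|\cdot\|_*$ be the largest sum of the absolute values of the entries with a given first index. We claim that, uniformly in $y$,
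\begin{equation}\label{e_flow}
\Big\|\Hess\Psi_t-\frac1{1+t}\Big\|_*\lesssim\frac1{(1+t)^2},\qquad
\|\nabla^3\Psi_t\|_*\lesssim\frac1{(1+t)^3},\qquad
\|\nabla^jF_t\|_*\lesssim\frac1{(1+t)^j}\quad(j=1,2).
\end{equation}
The conditional law of $X$ is $\mu_\Lambda^{1/t,\,s+y/t}$. For $t\ge1$, each derivative in $y$ produces a factor $1/t$ and one more spin in a cumulant. For $t\le1$, we use $y-X$ as the integration variable. The derivatives are then sums of expectations and cumulants of the derivatives of $H$ and of $v\cdot x$. In both cases~\eqref{e_flow} follows from Lemma~\ref{l_thermo}(i).

The matrix $\mathcal J_t=(1+t)^{-1/2}\nabla T_t$ solves
\[
\partial_t\mathcal J_t=\frac12\Big(\Hess\Psi_t(T_t)-\frac1{1+t}\Big)\mathcal J_t .
\]
By~\eqref{e_flow}, $\mathcal J_t$ and $\mathcal J_t^{-1}$ are bounded on $\ell^2$ and on $\ell^\infty$, uniformly in $t$. The Schur test gives $|\nabla^3\Psi_t[a,b]|\le\|\nabla^3\Psi_t\|_*|a|_\infty|b|$. Differentiating the equation for $\mathcal J_t$ in a direction $b$ and using Gronwall's lemma, we obtain $|(\partial_b\mathcal J_t)a|\lesssim|a|_\infty|b|$. Define
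\[
S=\frac12\int_0^\infty(\nabla T_t)^{-1}\,(\nabla F_t)\circ T_t\,dt .
\]
By these estimates, the maximum norm and the Lipschitz constant of the integrand are $O((1+t)^{-3/2})$. For fixed $N$, higher derivatives are bounded in the same way. Continuity in $(s,v)$ follows by dominated convergence.

It remains to compute $\delta_\pi S$. Both $e^{-\Psi_t}$ and $F_te^{-\Psi_t}$ solve the heat equation. Therefore
\[
\frac d{dt}F_t(T_t)=-\frac12(\delta_{\pi_t}\nabla F_t)\circ T_t=-\frac12\delta_\pi\big((\nabla T_t)^{-1}(\nabla F_t)\circ T_t\big),
\]
where the second equality holds because $T_t$ maps $\pi$ to $\pi_t$. For fixed $x$ and $N$ we have $|T_tx|=O(\sqrt t)$ as $t\to\infty$, since the maps $T_t/\sqrt{1+t}$ are uniformly Lipschitz and the images of $\pi$ are tight. Hence $F_t(T_tx)\to\int v\cdot x\,d\pi$. Integrating over $t$ and using $F_0=v\cdot x$ completes the proof.\qed

\appendix

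\section{Standard tools}

For convenience we state the results from the literature that are used above. All measures live on a finite-dimensional Euclidean space and have finite second moments.

\begin{theorem}[\cite{BGL14,OV00}]
If $\Hess W\ge c>0$, then $\pi\propto e^{-W}$ satisfies LSI$(c)$. If $\pi$ satisfies LSI$(c)$, then it satisfies:
\begin{itemize}
\item the Poincar\'e inequality $c\var_\pi(g)\le\int|\nabla g|^2d\pi$;
\item the concentration bound $\pi(g>\int g\,d\pi+a)\le e^{-ca^2/2}$ for $1$-Lipschitz $g$;
\item Talagrand's inequality $c\,W_2^2(\rho,\pi)\le2\Ent(\rho|\pi)$.
\end{itemize}
\end{theorem}

In the next two theorems, $W_A$ and optimality of couplings refer to the norm $|\cdot|_{A^{-1}}$ for a positive definite matrix $A$.

\begin{theorem}[Derivative of the Wasserstein distance, {\cite[Sections~8.3, 8.4]{AGS08}}]\label{a_derivative}
Let $\rho_t$ and $\rho'_t$ be weakly continuous solutions of continuity equations with velocities $v_t$ and $v'_t$, which are square integrable with respect to $\rho_t\,dt$ and $\rho'_t\,dt$. Then $W_A^2(\rho_t,\rho'_t)$ is absolutely continuous. For almost every $t$ and an optimal coupling $(Y,Y')$,
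\[
\frac12\frac d{dt}W_A^2(\rho_t,\rho'_t)=\E\big[(Y-Y')\cdot A^{-1}\big(v_t(Y)-v'_t(Y')\big)\big].
\]
\end{theorem}

\begin{theorem}[Displacement convexity, \cite{CE02,AGS08}]\label{a_tangent}
Let $\pi=e^{-\Psi}dy$ with $c\le\Hess\Psi\le C$. Let $p$ have a smooth positive density with $u=\nabla\log(dp/d\pi)\in L^2(p)$. For every $\rho$ and an optimal coupling $(Y,Y')$ of $p$ and $\rho$,
\[
\Ent(p|\pi)+\frac c2\,\E|Y-Y'|^2\le\Ent(\rho|\pi)+\E[(Y-Y')\cdot u(Y)].
\]
\end{theorem}

This is the sum of two inequalities. One is the displacement convexity of the Boltzmann entropy, which holds for every Euclidean structure. The other is Taylor's formula for $\Psi$ in the standard norm.

\begin{theorem}[Girsanov]\label{a_girsanov}
Let $Y^0$ solve an SDE with Lipschitz drift and noise $\sqrt{2A}\,dB$. Let $Y'$ solve the same equation with an additional adapted drift $w_t$. Then the relative entropy of the path law of $Y'$ with respect to that of $Y^0$ is at most the relative entropy of the initial laws plus $\frac14\E\int|w_t|_{A^{-1}}^2dt$.
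\end{theorem}

\end{document}
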